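# Near-Optimal Data Auctions with Privately Known Externalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** A firm that buys training data cares about which of its rivals obtain the same data, and it may know this harm privately. Agarwal, Dahleh, Horel and Rui showed that revenue maximization in this setting contains the multi-item monopoly problem, and they studied it under restrictions on the mechanism or on the dimension of types. We give a polynomial-time approximation scheme without either restriction. For any number of asymmetric firms whose parameters are independent and log-concave, it computes an auction that is exactly Bayesian incentive compatible, is individually rational, and earns a $1-\varepsilon$ fraction of the optimal revenue. The result also covers bounded densities and any number of non-excludable public goods. For arbitrary independent parameters with bounded coefficient of variation, the same guarantee holds in quasi-polynomial time. The main obstacle is that a firm cannot be excluded from an outcome without changing the outcome for everyone else.

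**Keywords:** Data Markets, Multidimensional Mechanism Design, Externalities, Public Goods

## 1 Introduction

A seller of data has two things to sell to each firm: access to the data, and a promise to withhold it from the firm's competitors. Agarwal et al. (2024) introduced a linear model of such a market. They derived efficient mechanisms, and optimal ones for the case where firms privately know the externalities they *cause*.

The case where firms privately know the externalities they *suffer* remained open. Agarwal et al. showed that it contains the sale of many items to an additive buyer. They then considered one-dimensional types and "restricted-dependency" mechanisms, which decide each allocation separately. The latter can lose a factor of order $\sqrt n$ with $n$ firms, even for uniform parameters (Section 5). This leaves the following question.

> *Can a seller compute a nearly optimal auction when every firm privately knows how much each rival's access to data would hurt it?*

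We answer it affirmatively for independent parameters under standard distributional assumptions (Theorem 3). The benchmark is the best of all randomized Bayesian mechanisms.

**Why Are Externalities Harder than Many Items?** Approximation schemes for private goods round the types, solve the rounded problem, and repair incentives by occasionally giving a bidder nothing. Here, "giving nothing" to a firm means selling to all its rivals, which harms the other firms too. Even a probability $1/n$ per firm of such an event can cost a constant fraction of the revenue.

Errors must also be small on the right scale. With one dangerous rival and uniform externalities, the firms' total stake has order $n$, but the optimal revenue is $O(\sqrt n)$. Losing a fixed fraction of each firm's stake therefore gives no guarantee.

**The Design of a Near-Optimal Auction.** Our construction rests on three results.

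1. Interim allocations that are close to feasible in total variance can be implemented *exactly* after a small rescaling. The tolerance does not depend on the number of firms (Theorem 1).
2. An approximately truthful menu can be made truthful by surcharges while keeping the demand for its options under control. The surcharges are only logarithmic in the required precision (Lemma 6).
3. Slightly randomizing a firm's report preserves truthfulness and makes the punishments that enforce participation almost invisible to the other firms (Lemma 7). These punishments can then be computed on a coarse grid, which makes the running time polynomial.

**Outline of the Paper.** Related work follows. Section 2 presents the model, Section 3 the implementation theorem, and Section 4 the auction. Section 5 discusses the results. Proofs are in the appendices.

### 1.1 Related Work

**Auctions with Externalities.** Jehiel, Moldovanu and Stacchetti (1996, 1999) introduced multidimensional types with identity-dependent externalities and identified the role of threats. Agarwal et al. (2024) adapted this framework to replicable data. Bonatti et al. (2024) derive the externalities from a downstream game with one-dimensional types. We know of no earlier approximation scheme for the multidimensional problem with an unbounded number of asymmetric firms.

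**Public Goods.** Mailath and Postlewaite (1990) showed that free riding severely limits the revenue from one public good. Fang and Norman (2005) showed that linking many decisions, with a fee backed by a veto, can overcome participation constraints. Lemma 4 uses their idea. Our result also covers instances where too few decisions matter for a law of large numbers to apply. Gopalan, Nisan and Roughgarden (2015) established #P-hardness barriers to exact feasibility tests for a public project. They related such tests to Chow parameters, whose approximate inversion was studied by De et al. (2014).

**Multi-Item Auctions.** Exact revenue maximization is #P-hard for one additive buyer (Daskalakis, Deckelbaum and Tzamos, 2014; Liu, Liu and Wang, 2026). Simple mechanisms achieve constant factors (Babaioff et al., 2020; Yao, 2015). Approximation schemes were given under symmetry by Daskalakis and Weinberg (2012). Cai and Huang (2013) gave one for monotone hazard rates with identical or few bidders, and our distinction between large and small parameters descends from theirs. Lin, Shi and Xie (2026) recently obtained a scheme for one buyer with arbitrary independent values. All of these concern private goods.

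**Reductions in Bayesian Mechanism Design.** Cai, Daskalakis and Weinberg (2012) allow general outcomes. Their running time is polynomial in the number of types, which here is exponential. Transformations to exact truthfulness for general outcomes have a loss bound that grows linearly with the number of types (Cai et al., 2021; Conitzer et al., 2021). Lemma 6 builds on surrogate matching (Hartline, Kleinberg and Malekian, 2011; Bei and Huang, 2011) and on its entropic version by Dughmi et al. (2017), who also introduced Bernoulli factories to mechanism design.

## 2 Model

### 2.1 Data Valuation Model

In Scenario 1 of Agarwal et al., firm $i$ values an allocation $x\in[0,1]^n$ at
$$v_ix_i-\sum_{j\ne i}\eta_{i\gets j}x_j,$$
and it privately knows the nonnegative parameters $v_i$ and $\eta_{i\gets j}$. The harshest response to non-participation is to sell to every other firm, so this threat is optimal. Measured from that outside option, the firm's value is
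$$v_ix_i+\sum_{j\ne i}\eta_{i\gets j}(1-x_j).$$

We study a more general model with $n$ bidders and $m$ binary decisions. Bidder $i$ has a publicly known preferred side of each decision $j$. She gains $t_{ij}\ge0$ if she *wins* $j$, meaning that her side is chosen. Gains add up and utility is quasilinear.

The data auction is the case $m=n$, $t_{ii}=v_i$ and $t_{ij}=\eta_{i\gets j}$. If everyone prefers the same sides, the decisions are costless non-excludable public goods.

### 2.2 Type Distributions

All $t_{ij}$ are independent, with arbitrary means $\mu_{ij}$. Some may be identically zero. For a constant $A\ge1$, we consider two properties of a parameter $t$ with mean $\mu>0$.

**Property 1 (Spread).** $\mathbb P(t\le x\mu)\le Ax$ for all $x>0$, and $\mathbb E\,e^{t/(A\mu)}\le2$.

**Property 2 (Shape).** Either $t\le A\mu$ almost surely, or $t$ has a log-concave density.

Every monotone hazard rate (MHR) distribution has Property 1 with $A=2$, by comparison with the exponential distribution of the same mean (Barlow and Proschan, 1975). Log-concave densities are MHR, so they have both properties with $A=2$. Any density on an interval $[a,b]\subset\mathbb R_+$ that is bounded by $D/(b-a)$ has both with $A=3D$, whether or not it is regular.

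We count operations on real numbers, including exponentials and logarithms. The algorithm can sample each parameter and evaluate its mean, its distribution function and the integral of that function. For log-concave parameters it can also evaluate the density and a mode.

### 2.3 Auction Design Setup

A mechanism induces interim winning probabilities $y_i(t_i)\in[0,1]^m$, payments $q_i(t_i)$ and utilities $u_i(t_i)=t_i\cdot y_i(t_i)-q_i(t_i)$. It is *Bayes–Nash incentive compatible* (BNIC) if
$$u_i(t)\ge u_i(t')+y_i(t')\cdot(t-t')\qquad\text{for all }i,t,t'.$$
It is *interim individually rational* (IR) if $u_i\ge0$. Let $\mathrm{OPT}$ be the supremum of $\sum_i\mathbb E q_i$ over such mechanisms. We may assume $q_i\ge0$: if $\inf q_i<0$, subtracting this infimum from all of $i$'s payments preserves both constraints.

For a single decision, a profile $(y_i)_i$ of interim winning probabilities is *feasible* if some randomized rule induces it. Centered functions of different bidders' types are orthogonal, so Bessel's inequality gives
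$$\sum_i\operatorname{Var}(y_i)\le\tfrac14\qquad\text{for every feasible profile.}\tag{1}$$

A *contract* is a convex function $V$ on $\mathbb R_+^m$ together with a chosen subgradient $\nabla V\in[0,1]^m$. Its revenue is $\mathrm{Rev}(V)=\mathbb E[t\cdot\nabla V(t)-V(t)]$. Unlabelled norms are $L^2$ norms under the prior.

## 3 Implementing Interim Allocations

**Theorem 1 (Exact implementation).** *Consider one decision and let $0<\varepsilon\le1/100$. Let $Y_i(t_i)\in[0,1]$ be efficiently computable functions. Suppose that some feasible profile $(y_i)$ satisfies*
$$\sum_i\operatorname{Var}(Y_i-y_i)\le\varepsilon^4,\qquad|\mathbb E(Y_i-y_i)|\le\varepsilon\quad\text{for all }i.\tag{2}$$
*Put $\lambda=(1-\varepsilon)(1-40\varepsilon)$. In time polynomial in $n$ and $1/\varepsilon$, one can construct with high probability a rule whose interim winning probabilities are exactly $\lambda Y_i(t_i)+c_i$ at every report, for constants $c_i\in[0,1-\lambda]$. The rule runs in expected polynomial time.*

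The proof is in Appendix A. The profile $(y_i)$ need not be known. The constants $c_i$ do not affect incentives and only help participation.

**Corollary 2.** *Let $V_i\ge0$ be efficiently computable contracts such that $(\partial_jV_i)_i$ satisfies the hypothesis of Theorem 1 for every $j$. Then one can construct a BNIC and IR mechanism with nonnegative payments and revenue at least $\lambda\sum_i\mathrm{Rev}(V_i)$.*

*Proof.* Apply Theorem 1 to each decision and charge $\lambda\big(t_i\cdot\nabla V_i(t_i)-V_i(t_i)+V_i(0)\big)$, which is nonnegative by convexity. Bidder $i$'s interim utility is $\lambda(V_i(t_i)-V_i(0))+\sum_jc_{ij}t_{ij}$. This function is convex and nonnegative, and her interim allocation is a subgradient of it. ∎

## 4 Revenue Maximization

Let $N=\max\{n,m,N_0\}$, where $N_0$ is a sufficiently large constant depending on $\varepsilon$ and $A$.

**Theorem 3 (Near-optimal auction).** *Fix $A$ and $\varepsilon\in(0,1/2)$. A randomized algorithm outputs, with probability at least $1-1/N$, an exactly BNIC and IR mechanism with nonnegative payments and revenue at least $(1-\varepsilon)\mathrm{OPT}$. The running time of the algorithm, and the expected running time of the mechanism, are:*

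- *(a) $N^{O(\varepsilon^{-3}\log(1/\varepsilon))}$ if the parameters have Properties 1 and 2;*
- *(b) $N^{O_\varepsilon(\log\log N)}$ if they have Property 1;*
- *(c) $N^{O_\varepsilon(\log N)}$ if they only satisfy $\mathbb E\,t_{ij}^2\le A\mu_{ij}^2$.*

We now describe the construction for (a). Parts (b) and (c) use a simpler version, given in Appendix D.

Constants $c,C>0$ depend only on $A$ and may change from line to line. We take $\varepsilon$ small in terms of $A$ and prove the guarantee $1-C\varepsilon$. Normalize $\max\mu_{ij}=1$. A quantity is *negligible* if it is $O(N^{-10})$. We omit the index $i$ when discussing one bidder.

### 4.1 The Scale of a Bidder

Put $L=\ln N$ and $K=L/\varepsilon^3$. For each bidder, let $\theta$ be the smallest number at least $N^{-2}$ for which
$$\sum_j\ln(1+\mu_j/\theta)\le K,\tag{3}$$
and put $P=K\theta\le N$. The next lemma shows that we can afford to lose $O(\varepsilon P)$ on this bidder.

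**Lemma 4.** $\mathrm{OPT}\ge c\,(1+\sum_iP_i)$.

Let $h=\lfloor\frac1{12}\log_2L\rfloor$ and define
$$I_l=\{j:\mu_j>2^l\theta\}\quad(0\le l\le h),\qquad S_l=I_l\setminus I_{l+1}\quad(l<h),\qquad B=I_h.$$
By (3),
$$|I_0|\le K/\ln2\le2K,\qquad\sum_{j\notin I_0}\mu_j\le2P,\qquad\sum_{j\notin B}\mu_j\le4\cdot2^hP.\tag{4}$$

Divide each coordinate $j\in I_0$ into intervals of length $\rho_j=\varepsilon^3\theta(\theta/\mu_j)^{14}$. Then
$$\sum_{j\in I_l}\rho_j\le\delta_l:=2\varepsilon^3P\,2^{-14l}.$$
A *cell of level $l$* is a product of such intervals over $I_l$. We identify it with its lower corner $\kappa$ and write $\nu(\kappa)$ for its probability. Let $\Omega_l$ be the set of cells of level $l$ with $\nu(\kappa)>0$ and $\sum_j\kappa_j/\mu_j\le8AK$.

By Property 1 and Markov's inequality, the event
$$\mathcal G=\Big\{\sum_{j\in I_0}t_j/\mu_j\le4AK\Big\}$$
fails with probability at most $2^{|I_0|}e^{-4K}\le e^{-3K}$. On $\mathcal G$, the type almost surely lies in a cell of every $\Omega_l$.

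Summing $e^{8AK-\sum_j\kappa_j/\mu_j}$ over all cells and using (3) gives
$$|\Omega_l|\le e^{8AK}\prod_{j\in I_0}(1+\mu_j/\rho_j)\le e^{(8A+15)K}\varepsilon^{-6K}=N^{O(\varepsilon^{-3}\log(1/\varepsilon))}.\tag{5}$$

### 4.2 A Convex Relaxation

For each bidder, the variables are:

- a *table* for each level $l$, consisting of $u^l(\kappa)\in[0,N^{22}]$ and $y^l(\kappa)\in[0,1]^{I_l}$ for $\kappa\in\Omega_l$;
- a *tariff* for each $j\notin B$, which is a nondecreasing step function $\tau_j:\mathbb R_+\to[0,1]$ with steps at the multiples of $N^{-20}$ in $[0,N^{20}]$.

For $j\in B$, the bidder's *message* on decision $j$ is her cell in $\Omega_h$, or $\bot$ if she has none. For $j\notin B$, it is the step containing $t_j$. Her *ordinary allocation* $y_j^\circ$ is $y^h_j(\kappa)$, $0$ or $\tau_j(t_j)$, respectively. Write
$$\bar y_j=\mathbb Ey_j^\circ,\qquad p(\kappa)=\kappa\cdot y^h(\kappa)-u^h(\kappa),\qquad M=5\cdot2^hP.$$

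The program maximizes $\sum_i(\Pi_i+T_i)$, where
$$\Pi=\sum_{\kappa\in\Omega_h}\nu(\kappa)p(\kappa),\qquad T=\sum_{j\notin B}\mathbb E[t_j\tau_j(t_j)],$$
subject to the following constraints.

- **(R1)** $u^l(\kappa)\ge u^l(\kappa')+y^l(\kappa')\cdot(\kappa-\kappa')-\delta_l$ for all $\kappa,\kappa'\in\Omega_l$.
- **(R2)** $\sum_{\kappa\in\Omega_l}\mathbb P(\kappa\mid\kappa')\,u^l(\kappa)\le u^{l+1}(\kappa')$ for all $l<h$ and $\kappa'\in\Omega_{l+1}$.
- **(R3)** $\sum_{i:\,j\in I_{i,l}}\sum_{\kappa\in\Omega_{i,l}}\nu_i(\kappa)\big(y^l_{ij}(\kappa)-\bar y_{ij}\big)^2\le1$ for all $j$ and $l$.
- **(R4)** For each $j$, the profile $(y^\circ_{ij})_i$ is within negligible total $L^1$ distance of the profile of a rule based on the messages.
- **(R5)** $p(\kappa)\ge-M$ for all $\kappa\in\Omega_h$.

Appendix B.2 gives the explicit convex form of (R4).

**Proposition 5.** *In time polynomial in $N$ and the bound (5), one can find a solution of (R1)–(R5) whose value is at least $\mathrm{OPT}$ minus a negligible amount.*

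Only the ordinary allocations must be nearly feasible. The lower tables certify that participation can be enforced, and the only constraint coupling them across bidders is the variance bound (R3).

### 4.3 Two Tools for Rounding

The first tool turns a table into a contract.

**Lemma 6 (Surcharges).** *Let $\Omega$ be a finite set of cells of total probability at least $1-\omega$, where $0<\omega\le1/2$. Suppose their side lengths sum to at most $\delta$, and let $(u,y)$ be a table satisfying (R1) with error $\delta$. For $\Gamma>1$, one can compute with high probability surcharges $\alpha_\kappa$ and a number $\xi>0$ with the following properties. Define*
$$W(t)=\xi\ln\sum_{\kappa\in\Omega}\exp\frac{u(\kappa)+y(\kappa)\cdot(t-\kappa)-\alpha_\kappa}{\xi}.$$
*Let $w_\kappa(t)$ be the share of term $\kappa$ in this sum, so that $\nabla W=\sum_\kappa w_\kappa y(\kappa)$. Let $\nu'(\kappa)=\mathbb Ew_\kappa(t)$ and $e=C\delta\,(1+\ln(1/\omega)/\ln\Gamma)$. Then:*

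1. *$|W(t)-u(\kappa)|\le e$ whenever $t$ lies in the cell $\kappa\in\Omega$;*
2. *$t\cdot\nabla W(t)-W(t)\ge\sum_\kappa w_\kappa(t)\big(\kappa\cdot y(\kappa)-u(\kappa)\big)-e$ for all $t$;*
3. *$\sum_\kappa\operatorname{dist}\big(\nu'(\kappa),[\nu(\kappa)/\Gamma,\Gamma\nu(\kappa)]\big)\le C\omega\Gamma/(\Gamma-1)$.*

*The running time is polynomial in the size of the table, $1/\omega$ and $1/\ln\Gamma$.*

With $\Gamma$ close to one and $\omega$ inverse polynomial, this lemma magnifies the grid error by a factor of $\log N$. Compensating on all of $I_0$ would require $N^{\Theta(\log\log N)}$ cells. We will instead take $\Gamma$ very large at the lower levels. The second tool removes the resulting excess variance. It is in the spirit of small-set expansion for noise operators (see O'Donnell, 2014), with noise chosen to preserve convexity.

**Lemma 7 (Resampling).** *Let $(t_j)_{j\in S}$ be independent, have Properties 1 and 2, and have means at most $\bar\mu$. Let $0<\gamma\le1/2$. There are independent, efficiently samplable random maps $\varphi_j(t)=\beta_jt+b_j$, independent of the type, such that*
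$$0\le\beta_j\le1,\qquad b_j\ge0,\qquad\mathbb E\beta_j\ge1-2\gamma,\qquad\varphi_j(t_j)\text{ has the law of }t_j.$$
*Let $Qg(t)=\mathbb E_\varphi\,g(\varphi(t))$. If $\Phi$ has mean zero and is 1-Lipschitz in each coordinate, then for all $g\ge0$, $x\ge0$ and $0\le z\le c\gamma/\bar\mu$,*
$$\big\|Q(g\,\mathbf 1\{\Phi\ge x\})\big\|\le\exp\big(-zx+C|S|z^2\bar\mu^2/\gamma\big)\,\|g\|.$$

Lemmas 4, 6 and 7 and Proposition 5 are proved in Appendix B.

### 4.4 The Mechanism

Apply Lemma 6 to the table of each level $l$, with $\omega=N^{-38}$ and
$$\Gamma_l=\exp(\varepsilon2^{-6l}L)\quad(l<h),\qquad\Gamma_h=1+\varepsilon2^{-h}.$$
Call the result $W^l$ and its error $e_l$. Put $g_l=\varepsilon P2^{-l}$. Since $L\le2^{12(h+1)}$, we have for every $l\le h$
$$e_l\le C\varepsilon^2P2^{-l}\le g_l/10.\tag{6}$$
The bound in Lemma 6(3) is $O(N^{-37})$.

Let $H_j(t_j)$ be $\int_0^{t_j}\tau_j$ minus its expectation, and define
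$$U^l(t)=W^l(t_{I_l})+\sum_{j\notin I_l}H_j(t_j).$$
Set subsidies $s_0=2\varepsilon P$ and $s_{l+1}=s_l+g_l$, so that $s_h\le4\varepsilon P$. Let
$$V=\max\{0,\;U^0+s_0,\;\dots,\;U^h+s_h\}.$$
Its subgradient is that of the last maximizer in this list. Thus $U^h$ is the ordinary contract, and the other entries are fallbacks that guarantee participation.

Finally, apply the maps of Lemma 7 to each block $S_l$ with $\gamma_l=\varepsilon4^{-l}$, and the identity to all other coordinates. Define the nonnegative contract
$$V^*(t)=\mathbb E_\varphi V(\varphi(t))-V(0),\qquad\partial_jV^*(t)=\mathbb E_\varphi\big[\beta_j\,\partial_jV(\varphi(t))\big].$$

**Proposition 8.** *(i) For each $j$, some feasible profile $(y_{ij})_i$ satisfies*
$$\sum_i\operatorname{Var}(\partial_jV_i^*/\Gamma_h-y_{ij})\le\varepsilon^4,\qquad|\mathbb E(\partial_jV_i^*/\Gamma_h-y_{ij})|\le4\varepsilon\quad\text{for all }i.$$
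*(ii) $\sum_i\mathrm{Rev}(V_i^*)\ge(1-C\varepsilon)\mathrm{OPT}$.*

The proof is in Appendix C.

*Proof of Theorem 3(a).* Replace the expectation defining $V_i^*$ by an average over polynomially many draws of $\varphi$. The result is an explicitly computable nonnegative contract. Its subgradient and revenue are unbiased estimates of those of $V_i^*$, and a single draw has polynomially bounded second moments. With high probability, the $L^2$ error in the subgradient and the error in revenue are therefore negligible.

Divide these contracts by $\Gamma_h$ and apply Corollary 2 with $5\varepsilon$ in place of $\varepsilon$. Every step takes time polynomial in $N$ and (5). The sample sizes can be chosen so that the total failure probability is at most $1/N$. ∎

## 5 Discussion of Results

**Summary of Results.** The table lists the running times for a fixed loss $\varepsilon$. In each case the mechanism is exactly BNIC and IR, and each firm receives all of the data or none.

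| Independent parameters | Running time |
|---|---|
| Log-concave, or bounded density relative to the support | $N^{O(1)}$ |
| Monotone hazard rate | $N^{O(\log\log N)}$ |
| Bounded coefficient of variation | $N^{O(\log N)}$ |

**Form of the Auction.** By (3), $|B|=O_\varepsilon(\log N/\log\log N)$. The ordinary contract screens a firm jointly on only this many parameters, namely those with the largest means. Every other decision has its own tariff. A lump-sum fee links the decisions, and rarely used fallback contracts enforce it.

**The Value of Linking Decisions.** Let all parameters of the data auction be uniform on $[0,1]$. In a restricted-dependency mechanism, $y_{ij}$ depends only on $t_{ij}$. The envelope formula then bounds the revenue by
$$\sum_{i,j}\mathbb E[(2t_{ij}-1)y_{ij}]=\sum_j\mathbb E\Big[x_j\sum_i\pm(2t_{ij}-1)\Big]\le n\sqrt{n/3},$$
where the sign records bidder $i$'s side.

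Now consider the contracts $V_i=(\sum_{j\ne i}t_{ij}-n/2+n^{2/3})^+$. By Hoeffding's inequality, their subgradients agree with the rule that never sells, except with probability $e^{-\Omega(n^{1/3})}$. Corollary 2 gives $\mathrm{OPT}\ge(1/2-o(1))n^2$. The restriction thus loses a factor of order at least $\sqrt n$.

**Remaining Questions.** The polynomial in Theorem 3 has large degree, so the result establishes tractability and does not give a practical procedure. We do not obtain a scheme for arbitrary independent distributions, as is known for one buyer of private goods. Correlated parameters and dominant-strategy implementation are also outside our results.

## Appendix A. Proof of Theorem 1

We use two known results.

**Fact A** (Cai, Daskalakis and Weinberg, 2012, specialized to one decision). Suppose bidders send independent messages with known laws from finite sets. Let $\mathcal P$ be the set of vectors $(\mathbb P(x=1,\ i\text{ sends }a))_{i,a}$ induced by rules. In time polynomial in the total number of messages and $1/\omega$, one can construct with high probability a polytope $\mathcal P'$ within $\ell_1$ Hausdorff distance $\omega$ of $\mathcal P$. It has an efficient separation oracle. For any point of $\mathcal P'$, one can efficiently find a rule whose vector is within $\omega$ of that point.

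**Fact B** (Huber, 2016). Given flips of a $p$-coin and constants $D>1$ and $\eta>0$ with $Dp\le1-\eta$, one can flip an exact $Dp$-coin using $O(D/\eta)$ flips in expectation.

The theorem is invariant under replacing $Y_i,y_i$ by $1-Y_i,1-y_i$. We may therefore assume that everyone prefers $x=1$. In this appendix, $\omega$ is a sufficiently small inverse polynomial in $n/\varepsilon$.

**Step 1: An explicit nearby rule.** Let bidder $i$'s message $a_i$ be $Y_i(t_i)$ rounded down to a multiple of $\omega$. Averaging the rule in (2) conditionally on the messages replaces $y_i$ by $\mathbb E[y_i\mid a_i]$. This preserves (2) up to $O(n\omega)$.

By sampling, find laws $\pi_i$ within total variation distance $\omega$ of the laws of the $a_i$. The conditions (2) are convex in $(y_i)$, so Fact A and the ellipsoid method find an explicit rule $x^0$ that nearly satisfies them. Estimate its interim probability at every message to accuracy $\omega$, and call the estimate $y_i(a)$. Under $\pi$, we can thus ensure
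$$\sum_i\operatorname{Var}(a_i-y_i)\le2\varepsilon^4,\qquad|\mathbb E(a_i-y_i)|\le2\varepsilon,\qquad\sum_i\operatorname{Var}(y_i)\le0.3,$$
where the last bound uses (1). Step 2 treats $\pi_i$ and $y_i$ as exact. This causes an error of $O(n\omega)$ in each interim probability, which Step 3 removes.

**Step 2: Correcting the rule.** Call a message $a$ of bidder $i$ *loud* if $|a-y_i(a)|>3\varepsilon$, and *quiet* otherwise. Let $\ell_i$ be the probability of a loud message. Chebyshev's inequality gives $\sum_i\ell_i\le2\varepsilon^2$. Put $Z_i=\prod_{k\ne i}(1-\ell_k)\ge1-2\varepsilon^2$. Write $\mathbb E'$ and $\operatorname{Var}'$ for moments conditional on all messages being quiet.

On quiet profiles, define $x^1$ as follows. Independently replace each $a_k$, with probability $\ell_k$, by a fresh loud message, and then run $x^0$. We have
$$\mathbb E'[x^1\mid a_i]=(1-\ell_i)y_i(a_i)+r_i\qquad\text{for a constant }r_i\in[0,\ell_i].$$
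For quiet $a$, let
$$R_i(a)=\frac a{Z_i}-(1-\ell_i)y_i(a)=\frac{a-y_i(a)}{Z_i}+\Big(\frac1{Z_i}-1+\ell_i\Big)y_i(a).$$
The last coefficient is at most $6\varepsilon^2$. Hence $|R_i|\le4\varepsilon$ and $\sum_i\operatorname{Var}'(R_i)\le30\varepsilon^4$.

Put $d_i=(R_i-\mathbb E'R_i)/(8\varepsilon)\in[-1,1]$ and $v_i=\mathbb E'd_i^2$, so that $\sum_iv_i\le\varepsilon^2$. We use a variant of the Riesz products of harmonic analysis:
$$g=\operatorname{Im}\prod_k\big(1+v_k-d_k^2+\sqrt{-1}\,d_k\big).$$
Each factor has mean one and modulus at most $1+v_k$. Therefore $|g|\le2$ and $\mathbb E'[g\mid a_i]=d_i(a_i)$.

Let $\lambda_0=1-40\varepsilon$. The rule $x^2$ chooses $x=1$ with probability

- $\lambda_0(x^1+8\varepsilon g)+20\varepsilon$ if all messages are quiet;
- $(\lambda_0a_k+c'_k)/Z_k$ if only $a_k$ is loud;
- zero otherwise.

Here the constants solve the linear system
$$c'_i=Z_i\big(20\varepsilon+\lambda_0(r_i-\mathbb E'R_i)\big)+\frac1{1-\ell_i}\sum_{k\ne i}\mathbb E\big[(\lambda_0a_k+c'_k)\mathbf 1\{a_k\text{ loud}\}\big].$$
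The right side is a contraction of $[15\varepsilon,25\varepsilon]^n$ into itself, so the solution lies in that cube. All the probabilities above therefore lie in $[0,1]$. Substituting shows that bidder $i$'s interim probability is $\lambda_0a_i+c'_i$, for both loud and quiet messages.

**Step 3: Exactness.** Let $p_i(t_i)$ be the true interim probability of $x^2$, and let $p_i^*(t_i)=\lambda_0Y_i(t_i)+c'_i$. Put $D=n(1-\varepsilon)/\varepsilon$. For small $\omega$, we have $|p_i-p_i^*|\le1/(4D)$ at every report.

The final rule runs $x^2$ with probability $1-\varepsilon$. Otherwise it picks a bidder $i$ uniformly and chooses $x=1$ with probability $\frac12+D(p_i^*(t_i)-p_i(t_i))$. The terms in $p_i$ cancel, and bidder $i$'s interim probability becomes $(1-\varepsilon)p_i^*(t_i)$ plus a constant in $[0,\varepsilon]$. This has the required form.

It remains to flip the last coin. Running $x^2$ against fresh types gives a $p_i$-coin. Put $\bar p=p_i^*+1/(2D)<1$. Since $p_i/\bar p\le1-1/(4D)$, Fact B gives a $(p_i/\bar p)$-coin. Take its complement and apply Fact B with multiplier $D\bar p$. The resulting bias is $D(\bar p-p_i)=\frac12+D(p_i^*-p_i)\le\frac34$. ∎

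## Appendix B. The Relaxation and the Rounding Tools

### B.1 Proof of Lemma 4

Take a parameter with mean one. Let its owner win that decision if and only if she pays $1/(2A)$, fix all other decisions, and charge nobody else. This shows $\mathrm{OPT}\ge1/(4A)$.

Bidders with $\theta=N^{-2}$ contribute at most $K/N\le1$ to $\sum_iP_i$. For every other bidder, (3) is an equality. By Property 1, $t_j$ stochastically dominates the uniform law on $[0,\mu_j/A]$. Since $(1-e^{-a})/a\le1/(1+a/2)$, we get $\mathbb E\,e^{-2At_j/\theta}\le(1+\mu_j/\theta)^{-1}$. Hence
$$\mathbb P\Big(\sum_jt_j\le\frac P{4A}\Big)\le e^{K/2}e^{-K}=e^{-K/2}.$$

Give these bidders the contract $\frac12(\sum_jt_j-P/(4A))^+$, and the others $\frac12\sum_jt_j$. The subgradients agree with the feasible constant profile $\frac12$, except with probability at most $e^{-K/2}$. Corollary 2, applied with parameter $1/100$, collects at least $cP_i$ from each bidder of the first kind. ∎

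### B.2 Proof of Proposition 5

For each decision, construct $\mathcal P'$ from Fact A with accuracy $N^{-16}$. The ordinary allocations determine a vector of joint probabilities as in Fact A, and this vector is affine in the variables. We impose (R4) by requiring it to be within $\ell_1$ distance $N^{-15}$ of $\mathcal P'$.

The program is then convex, with an efficient separation oracle. The ellipsoid method solves it up to exponentially small errors, which the slack in our estimates absorbs.

Now take any BNIC and IR mechanism with $q\ge0$. Let $u^l(\kappa)$ and $y^l(\kappa)$ be the conditional expectations of $u$ and $y_{I_l}$ given the cell. Let $\tau_j$ be the conditional expectation of $y_j$ given the step containing $t_j$. By independence and BNIC it is nondecreasing, and we extend it monotonically over null steps. Since $0\le u(t)\le\sum_jt_j$, the range constraints hold.

For (R1), draw $t$ and $t'$ from the prior conditioned on the cells $\kappa$ and $\kappa'$, using the same coordinates outside $I_l$. BNIC gives
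$$u(t)\ge u(t')+y_{I_l}(t')\cdot(\kappa-\kappa')-\delta_l,$$
and we take expectations. Constraint (R2) follows from the tower property and $u\ge0$.

Averaging the allocation rule conditionally on the messages gives (R4), since $\bot$ has probability at most $N^{-38}$. For the same reason, $\bar y_{ij}$ is negligibly far from $\mathbb Ey_{ij}$. Then (R3) follows from (1) and Jensen's inequality. Constraint (R5) follows from $u\le t\cdot y$, the last bound in (4), and $\delta_h\le P$.

Finally, compare $\Pi+T$ with $\mathbb E[t\cdot y-u]$. The tariff steps and the omitted cells cost a negligible amount. Replacing $t_B$ by its lower corner $\kappa$ costs $\Delta_0=\sum_\kappa\nu(\kappa)\,\mathbb E[(t_B-\kappa)\cdot y_B\mid\kappa]$, which is at most $\delta_h$. We therefore define the value of the program to include the constant $\sum_i\delta_{i,h}$. This does not affect the optimizer, and the value is then at least $\mathrm{OPT}$ minus a negligible amount. Explicitly, the computed solution satisfies
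$$\sum_i(\Pi_i+T_i+\delta_{i,h})\ge\mathrm{OPT}-O(N^{-10}).\tag{7}$$
∎

### B.3 Proof of Lemma 6

Put
$$\xi=\frac{\delta}{\ln(|\Omega|/\omega)},\qquad k=\Big\lceil\frac{\ln(1/\omega)}{\ln\Gamma}\Big\rceil,\qquad a=3\delta(k+2).$$
We choose $\alpha\in[-a,a]^\Omega$. Write $f_\kappa(t)=u(\kappa)+y(\kappa)\cdot(t-\kappa)$. If $t$ lies in the cell $\kappa$, then (R1) gives
$$f_\kappa(t)\ge u(\kappa),\qquad f_{\kappa'}(t)\le u(\kappa)+2\delta\quad\text{for all }\kappa'.\tag{8}$$
Moreover, $W$ equals $\sum_\kappa w_\kappa(f_\kappa-\alpha_\kappa)$ plus $\xi$ times the entropy of $w$, and this last term lies in $[0,\delta]$. Together with $W\ge f_\kappa-\alpha_\kappa$, these facts give parts 1 and 2 with $e=a+3\delta$.

For part 3, minimize over the box the convex function
$$\mathbb EW(t)+\sum_\kappa\nu(\kappa)\max\{\Gamma\alpha_\kappa,\alpha_\kappa/\Gamma\}.$$
The first term has gradient $-\nu'$, which is $(1/\xi)$-Lipschitz and can be estimated by sampling. Proximal gradient descent therefore finds, in polynomial time, a point satisfying the first-order conditions up to $\ell_1$ error $\omega$. That is, some $\nu''$ with $\|\nu''-\nu'\|_1\le\omega$ satisfies, cell by cell,
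$$\alpha>0\Rightarrow\nu''\ge\Gamma\nu,\qquad\alpha<a\Rightarrow\nu''\le\Gamma\nu,$$
$$\alpha<0\Rightarrow\nu''\le\nu/\Gamma,\qquad\alpha>-a\Rightarrow\nu''\ge\nu/\Gamma.$$

By (8), a type in cell $\kappa$ puts total weight at most $|\Omega|e^{-\delta/\xi}=\omega$ on cells with $\alpha_{\kappa'}>\alpha_\kappa+3\delta$. Thus, for $x\ge0$,
$$\nu'(\alpha>x+3\delta)\le\nu(\alpha>x)+2\omega,\qquad\nu(\alpha<-x-3\delta)\le\nu'(\alpha<-x)+\omega.\tag{9}$$
Combining (9) with the first-order conditions gives
$$\nu(\alpha>x+3\delta)\le\frac{\nu(\alpha>x)+3\omega}\Gamma,\qquad\nu(\alpha<-x-3\delta)\le\frac{\nu(\alpha<-x)}\Gamma+2\omega.$$
After $k$ iterations, $\nu(|\alpha|>3\delta k)\le C\omega\Gamma/(\Gamma-1)$. By (9), a bound of the same form holds for $\nu'(\alpha=a)$.

The vector $\nu''$ can exceed $\Gamma\nu$ only where $\alpha=a$, and it can fall below $\nu/\Gamma$ only where $\alpha=-a$. The sum in part 3 is therefore at most $\nu'(\alpha=a)+\nu(\alpha=-a)+2\omega$. ∎

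### B.4 Proof of Lemma 7

**The map for one coordinate.** Let $t$ have law $F$ and mean $\mu$. If $t\le A\mu$, put $\psi(t)=t$ and $k\equiv1-\gamma$. Otherwise let $f$ be its log-concave density, with maximum $f_*$ at the mode $t_*$, and put
$$\psi(t)=(1-\gamma)t+\gamma t_*,\qquad k(x)=f(\psi^{-1}x)/f(x).$$
In both cases, $\mathbb E[k(t)g(t)]=(1-\gamma)\mathbb E\,g(\psi(t))$ for every $g$. We claim that on the support of $F$,
$$k(x)\le\min\{1,\;e^{\gamma(C-x/(4\mu))}\}.\tag{10}$$

This is immediate in the bounded case. In the other case, write $x=\psi(t)$ and $f(t)=f_*e^{-r}$. Log-concavity gives $k(x)\le e^{-\gamma r}$. Integrating $f$ between $t_*$ and $t$ gives
$$1\ge f_*|t-t_*|\,\frac{1-e^{-r}}r\ge\frac{f_*|t-t_*|}{1+r}.$$
By Markov's inequality, $f\ge1/(4\mu)$ at some point of $[0,2\mu]$, and hence everywhere between that point and $t_*$. So $f_*\ge1/(4\mu)$ and $t_*\le6\mu$. As $x\le t_*+|t-t_*|$, we obtain $r\ge x/(4\mu)-5/2$, which proves (10).

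Let $\varphi=\psi$ with probability $1-\gamma$. Otherwise let $\varphi$ be a constant drawn from the law $(1-k)\,dF/\gamma$, which can be sampled by rejection. Then $\varphi(t)$ has law $F$, and its coefficients have the stated properties.

**The inequality for one coordinate.** Let $\Delta$ be 1-Lipschitz with mean zero, so that $|\Delta(x)|\le x+\mu$. For $z\mu\le c\gamma$, Property 1 and (10) give
$$\mathbb Ee^{2z\Delta}\le1+Cz^2\mu^2,\qquad\|e^{2z\Delta}-1\|\le Cz\mu,\qquad\sup_xk(x)e^{2z\Delta(x)}\le1+\gamma/2.$$

Write $g=a+g_0$ with $a$ constant and $\mathbb Eg_0=0$. The adjoint of $Q$ satisfies $Q^*g=a+g_1$, where $g_1=k\cdot(g_0\circ\psi^{-1})$. We have $\mathbb Eg_1=0$, $\|g_1\|\le\|g_0\|$, and
$$\mathbb E[e^{2z\Delta}g_1^2]\le(1+\gamma/2)(1-\gamma)\|g_0\|^2\le(1-\gamma/2)\|g_0\|^2.$$
Expanding the square gives
$$\|e^{z\Delta}Q^*g\|^2\le(1+Cz^2\mu^2)a^2+Cz\mu|a|\,\|g_0\|+(1-\gamma/2)\|g_0\|^2\le e^{Cz^2\mu^2/\gamma}\|g\|^2.\tag{11}$$

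**Many coordinates.** Write $\Phi=\sum_j\Delta_j(t_1,\dots,t_j)$ as a sum of martingale differences. By independence, each $\Delta_j$ is 1-Lipschitz in $t_j$ and has mean zero in $t_j$.

Apply (11) to the last coordinate with the others fixed. This removes the last difference and the last factor of $Q^*$. Then fix the last coordinate and continue by induction. We obtain
$$\|e^{z\Phi}Q^*g\|\le e^{C|S|z^2\bar\mu^2/\gamma}\|g\|.$$
By duality, the same bound holds for $\|Q(e^{z\Phi}g)\|$. The lemma follows because $Q$ is positive and $\mathbf 1\{\Phi\ge x\}\le e^{z(\Phi-x)}$. ∎

## Appendix C. Proof of Proposition 8

### C.1 The Fallback Events

On $\mathcal G$, we have $W^0\ge-e_0$ because $u^0\ge0$. The entry $0$ in $V$ can then be selected only if $\sum_{j\notin I_0}H_j<-\varepsilon P$. The $H_j$ are centered versions of independent variables lying in $[0,t_j]$. By (4), $\sum_{j\notin I_0}\mathbb Et_j^2\le C\theta P$. The lower-tail Chernoff bound for nonnegative variables therefore bounds this probability by $e^{-c\varepsilon^2K}=N^{-c/\varepsilon}$.

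Call a type *bad* if it lies outside $\mathcal G$ or selects the entry $0$. Bad types have probability $O(N^{-38})$.

For $l<h$, let $E_l$ be the event that $\mathcal G$ holds and level $l$ is selected. On $E_l$,
$$\Phi_l:=U^l-U^{l+1}=W^l-W^{l+1}-\sum_{j\in S_l}H_j>g_l.$$
The function $\Phi_l$ is 1-Lipschitz in each coordinate of $S_l$.

Fix $t_{I_{l+1}}$ consistent with $\mathcal G$, and draw $t_{S_l}$. With probability at least $1-e^{-3K}$, the result lies in a cell of $\Omega_l$. Since $|W^l(t)|\le2N^{22}+\sum_jt_j$, the remaining event contributes a negligible amount to the expectation of $W^l$. Lemma 6(1), (R2) and (6) now give
$$\mathbb E[\Phi_l\mid t_{I_{l+1}}]\le e_l+e_{l+1}+O(N^{-10})\le g_l/2.$$
Hence, up to a null set, $E_l\subseteq\{\Phi_l-\mathbb E[\Phi_l\mid t_{I_{l+1}}]\ge g_l/2\}$.

Fix the coordinates outside $S_l$ and apply Lemma 7 with
$$|S_l|\le2K,\quad\bar\mu=2^{l+1}\theta,\quad\gamma=\varepsilon4^{-l},\quad x=g_l/2,\quad z=c_1\varepsilon^22^{-5l}/\theta.$$
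For a small constant $c_1$, this $z$ is admissible, and the exponent is at most $(-c_1/2+Cc_1^2)2^{-6l}L$. Writing $Q_l$ for the operator of the block $S_l$, we get
$$\|Q_l(g\mathbf 1_{E_l})\|\le e^{-\sigma_l}\|g\|\quad(g\ge0),\qquad\sigma_l=c\,2^{-6l}L\ge c\sqrt L.\tag{12}$$
This holds both conditionally on the other coordinates and unconditionally. Since $\varepsilon$ is small, $\Gamma_l\le e^{\sigma_l}$.

Put $\zeta=\sum_{l<h}e^{-\sigma_l/2}$. As $N$ grows, $\zeta$ tends to zero faster than any negative power of $L$. Because $Q_l$ preserves expectations, taking $g=1$ in (12) gives
$$\mathbb P\Big(\bigcup_{l<h}E_l\ \Big|\ t_B\Big)\le\zeta.\tag{13}$$

### C.2 Feasibility

Fix a decision $j$. If $j\in I_l$, then $\partial_jU^l=\sum_\kappa w_\kappa y^l_j(\kappa)$. Otherwise $\partial_jU^l=\tau_j$. For bidders of the first kind, use Jensen's inequality, Lemma 6(3) and (R3). For bidders of the second kind, use (R4) and (1). Together these give
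$$\sum_i\|\partial_jU_i^l-\bar y_{ij}\|^2\le\Gamma_l+2.$$
Consequently, $\sum_i\|\partial_jU_i^l-\partial_jU_i^h\|^2\le C\Gamma_l$.

Let $U^*(t)=\mathbb E_\varphi U^h(\varphi(t))$ and $Q=\prod_lQ_l$. The $Q_l$ are commuting positive contractions. Pointwise,
$$|\partial_jV^*-\partial_jU^*|\le\sum_{l<h}Q\big(|\partial_jU^l-\partial_jU^h|\,\mathbf 1_{E_l}\big)+Q\mathbf 1_{\mathrm{bad}}.$$
By (12) and Minkowski's inequality,
$$\Big(\sum_i\|\partial_jV_i^*-\partial_jU_i^*\|^2\Big)^{1/2}\le C\sum_{l<h}e^{-\sigma_l}\Gamma_l^{1/2}+O(N^{-10})\le C\zeta+O(N^{-10}).\tag{14}$$

It remains to compare $\partial_jU^*/\Gamma_h$ with a feasible profile. Take the rule provided by (R4), and generate each bidder's message as follows.

- If $j\in B$, draw $\kappa$ from the level-$h$ weights $w(t_B)$. Keep it with probability $\min\{1/\Gamma_h,\nu(\kappa)/\nu'(\kappa)\}$.
- If $j\notin B$, draw $\varphi_j$. Keep the step containing $\varphi_j(t_j)$ with probability $\beta_j/\Gamma_h$.

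In both cases, the subprobability law of kept messages is dominated by the original law of the message. When nothing is kept, draw a message independently of the type from the normalized difference of these laws. Every message then has its original law, and messages remain independent across bidders.

By (R4) and Lemma 6(3), the resulting interim winning probability equals $\partial_jU^*/\Gamma_h$ plus a constant, up to negligible $L^1$ error. The constant lies between zero and $1-(1-2\varepsilon)/\Gamma_h\le3\varepsilon$. All these functions are bounded, so the squared $L^2$ error is negligible too. Together with (14), this proves (i) for large $N_0$.

### C.3 Revenue

Let $V_0=V-V(0)$. Since $\varphi(t)$ has the law of $t$, we have $\mathbb Eb_j=(1-\mathbb E\beta_j)\mu_j\le2\gamma_l\mu_j$ for $j\in S_l$. Therefore
$$\mathrm{Rev}(V^*)=\mathrm{Rev}(V_0)-\mathbb E\sum_jb_j\,\partial_jV(\varphi(t))\ge\mathrm{Rev}(V_0)-16\varepsilon P.\tag{15}$$

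By convexity, the payment under $V_0$ is always nonnegative. Let $O$ be the event that level $h$ is selected. Since $V(0)\ge0$, Lemma 6(2) shows that on $O$ the payment is at least
$$\sum_\kappa w_\kappa(t_B)\big(p(\kappa)+M\big)-M-e_h-s_h+X,\qquad X=\sum_{j\notin B}\big(t_j\tau_j(t_j)-H_j(t_j)\big).$$

By (R5), the numbers $p(\kappa)+M$ are nonnegative, and they are $O(N^{22})$. Using (13), the bound on bad types and Lemma 6(3), we obtain
$$\mathbb E\Big[\mathbf 1_O\sum_\kappa w_\kappa\big(p(\kappa)+M\big)\Big]\ge\frac{1-\zeta}{\Gamma_h}(\Pi+M)-O(N^{-10}).$$
Also, $\mathbb EX=T$, and $\|X\|\le CM$ by (4). The Cauchy–Schwarz inequality gives
$$\mathbb E[\mathbf 1_OX]\ge T-CM\sqrt\zeta-O(N^{-10}).$$

For large $N_0$, we have $\sqrt\zeta\le\varepsilon2^{-h}$, and hence $(1-\zeta)/\Gamma_h\ge1-2\varepsilon2^{-h}$. Recall that $M=5\cdot2^hP$, $\Pi+M\ge0$ and $T\ge0$. Combining these bounds with (15) yields
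$$\mathrm{Rev}(V^*)\ge(1-2\varepsilon2^{-h})(\Pi+T)-C\varepsilon P-O(N^{-10}).$$
Sum over bidders, and use (7), the bound $\delta_h\le\varepsilon P$ and Lemma 4. This proves (ii). ∎

## Appendix D. Proof of Theorem 3(b) and (c)

In both cases, take $h=0$, $\rho_j=\varepsilon^3\theta/K$ and $\delta_0=2\varepsilon^3P/K$. Then $e_0\le C\delta_0L/\varepsilon$, so (6) holds. There are no blocks $S_l$ and no resampling. Lemma 7, the only place where Property 2 was used, is not needed, and $\zeta=0$.

**Part (b).** Nothing else changes. The first inequality in (5) now gives
$$|\Omega_0|\le e^{(8A+1)K}(K/\varepsilon^3)^{2K}=N^{O_\varepsilon(\log\log N)}.$$

**Part (c).** Replace (3) by $\sum_j\min\{1,\mu_j/\theta\}\le K$, which still implies (4). The Paley–Zygmund inequality gives $\mathbb P(t_j\ge\mu_j/2)\ge1/(4A)$. It follows that $\mathrm{OPT}\ge c$ and
$$\mathbb Ee^{-t_j/\theta}\le\exp(-c\min\{1,\mu_j/\theta\}).$$
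Thus $\mathbb P(\sum_jt_j\le cP/2)\le e^{-cK/2}$ whenever $\theta>N^{-2}$, and Lemma 4 follows as before.

Let $\mathcal G$ be the event that $t_j\le N^{20}$ for all $j\in I_0$, and let $\Omega_0$ consist of the cells of positive probability that meet it. By Markov's inequality applied to $t_j^2$, the event $\mathcal G$ fails with probability at most $AN^{-39}\le N^{-38}$. With $h=0$, the remaining estimates in Appendices B.2 and C use only this bound and $\mathbb Et_j^2\le A\mu_j^2$. Finally,
$$|\Omega_0|\le N^{O(K)}=N^{O_\varepsilon(\log N)}.\qquad∎$$
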